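\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle#1,#2\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathscr C}
\newcommand{\X}{X^\alpha}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bphi}{\boldsymbol\varphi}
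\newcommand{\one}{\mathbf 1}

\title{A short proof of unique ergodicity for stochastic hyperbolic
equations with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tolomeo's theorem that the Gibbs
measure is the only invariant measure of the damped cubic wave and beam
equations forced by space-time white noise, in the whole nonsingular range.
We also obtain convergence to equilibrium from every initial datum without
averaging in time. Every solution is represented as the stationary solution
plus a decaying linear wave, under a change of probability on the whole
half-line. The change of probability is justified by one exponential moment of
the Gibbs measure, so no long-time energy estimate is needed.
\end{abstract}

{\small\noindent\textbf{Keywords}: stochastic wave equation; stochastic beam
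equation; Gibbs measure; Girsanov theorem; ergodicity.\\
\textbf{Mathematics Subject Classification}: 35L15, 37A25, 60H15.}

\section{Introduction}

Let $s>d$, let $A:=1+(-\Delta)^{s/2}$ on the torus $\T^d=(\R/2\pi\Z)^d$, and let
$\xi$ be a space-time white noise. We study the equation
$u_{tt}+u_t+Au+u^3=\sqrt2\,\xi$, or, in terms of $\bu=(u,u_t)$,
\begin{equation}\label{eq}
\partial_t\bu=\begin{pmatrix}0&1\\-A&-1\end{pmatrix}\bu
-\begin{pmatrix}0\\u^3\end{pmatrix}+\begin{pmatrix}0\\\sqrt2\,\xi\end{pmatrix}.
\end{equation}
The main examples are the wave equation ($s=2$, $d=1$) and the beam equation
($s=4$, $d\le3$). The Gibbs measure of \eqref{eq} is
\begin{equation}\label{gibbs}
\mathrm d\rho(\bu)=Z^{-1}e^{-V(u)}\dd\mu(\bu),\qquad V(u):=\frac14\int_{\T^d}u^4,
\end{equation}
where $\mu$ is the centred Gaussian measure with covariance
$A^{-1}\oplus\mathrm{id}$.

Tolomeo \cite{t20} proved that $\rho$ is the unique invariant measure of
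\eqref{eq}, and that the time-averaged laws of every solution converge to it.
He wrote out the case $s=4$, $d=3$, and indicated the changes for general
$s>d$. Since the strong Feller property fails, his proof recovers it in a
non-separable topology, combines it with irreducibility, passes to the quotient
of the state space by the energy space, and concludes by tightness. Forlano and
Tolomeo \cite{ft24} treated a related two-dimensional equation by asymptotic
coupling. They obtained convergence without time averages for that equation,
and pointed out that their method gives a second proof of the theorem of
\cite{t20}. Both proofs depend on long-time bounds for the solution issued from
an arbitrary datum, which come from a modified energy and an integration by
parts in time. Later work includes exponential ergodicity for the sine-Gordon
equation on the circle \cite{s23} and, in the singular case $s=d=2$, ergodicity
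with conditional uniqueness \cite{t23} and rates of convergence in $L^2$
\cite{bdl26}.

Our purpose is to give a simpler proof of the following statement, which
contains \cite[Theorem 1.1]{t20}. The spaces $\X$ are those of \cite{t20}; we
recall them in Section 1.2.

\begin{Theorem}\label{main}
Let $s>d$ and $0<\alpha<\frac{s-d}2$. The Banach space $\X$ contains
$H^{s/2}\times L^2$ and carries $\rho$, and \eqref{eq} has a global flow
$\Phi_t$ on $\X$. Its Markov semigroup $P_tF(\bu_0):=\E[F(\Phi_t(\bu_0))]$ has
the following properties.
\begin{enumerate}
\item[\textup{(i)}] $\int P_tF\dd\rho=\int F\dd\rho$ for every $t\ge0$ and every
bounded Borel $F$.
\item[\textup{(ii)}] For every $\bu_0\in\X$ and every bounded continuous
$F:\X\to\R$,
\[
\lim_{t\to\infty}P_tF(\bu_0)=\int F\dd\rho,\quad\text{hence}\quad
\lim_{T\to\infty}\frac1T\int_0^TP_tF(\bu_0)\dd t=\int F\dd\rho.
\]
\item[\textup{(iii)}] $\rho$ is the only invariant probability measure on $\X$.
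\end{enumerate}
\end{Theorem}

\subsection{Structure of the argument and organisation of the paper}

Let $\bw$ be the stationary solution, with law $\rho$ at each time, and let
$\bz$ be the damped linear wave with datum $\bu_0-\bw(0)$. Then $\bw+\bz$ starts
from $\bu_0$, and it solves \eqref{eq} once the noise is shifted by
$h=((w+z)^3-w^3)/\sqrt2$. The proof rests on the two facts
\[
\norm{h(t)}_{L^2}^2\le Ke^{-t/4}\big(1+V(w(t))\big),\qquad
\E\,e^{V(w(t))}=Z^{-1},
\]
where $K$ depends only on the size of $\bu_0$ and $\bw(0)$. By Jensen's
inequality, they give Novikov's condition on each of \emph{finitely many}
intervals covering $[0,\infty)$. Thus a single density $M$ turns $\bw+\bz$ into
the solution with datum $\bu_0$, for all times at once. It remains to note that
$\bz$ decays and that the stationary process forgets $M$.

\begin{itemize}
\item Section 2 constructs the stochastic convolution and $\rho$ in $\X$, from
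one Gaussian estimate.
\item Section 3 constructs the flow. Only bounds on finite time intervals are
needed, and they follow from the plain energy.
\item Section 4 proves invariance by Galerkin approximation.
\item Section 5 carries out the argument above.
\end{itemize}

No result of \cite{t20,ft24} is used, but we borrow several ideas. The space
$\X$ and the outline of Sections 2--4 come from \cite{t20}, and the energy
estimate is that of Burq and Tzvetkov \cite{bt14}. Shifting the noise so that
two solutions approach each other is the asymptotic coupling method
\cite{h02,hms11,gmr17}, applied to wave equations with rough noise in
\cite{ft24,s23,t23}. Drawing long-time information from an invariant measure
goes back to Bourgain \cite{b94}, and is used in \cite{t23} to control a shift
for almost every datum. Applying Novikov's criterion piece by piece is classical
\cite[Corollary 3.5.14]{ks91}, as is combining it with Jensen's inequality.
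Kulik and Scheutzow \cite{ks18} showed in general that couplings of this kind
imply weak convergence; in place of their theorems we use Lemma \ref{forget}, a
form of a standard $L^2$ argument for stationary Markov processes. The step that
we have not found in the literature is the verification of Novikov's condition
up to $t=\infty$ from $\int e^V\mathrm d\rho<\infty$. It is this step that
reaches every initial datum without a long-time energy estimate.

\subsection{Mild formulation}

All functions are real valued. A bold letter denotes a pair, and the plain
letter its first component. Let $\HH:=H^{s/2}\times L^2$, with
$\norm{\bu}_\HH^2=\norm{A^{1/2}u}_{L^2}^2+\norm{u_t}_{L^2}^2$, and let
$\iota f:=(0,f)$, an isometry of $L^2$ into $\HH$. Let $S(t)$ be the propagator
of $u_{tt}+u_t+Au=0$. Each Fourier mode solves $\ddot q+\dot q+aq=0$ with
$a\ge1$. The quantity $e^t(\dot q^2+q\dot q+aq^2)$ is then constant, and
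$|q\dot q|\le\frac12(\dot q^2+aq^2)$. Hence
\begin{equation}\label{SH}
\norm{S(t)\bu}_\HH\le\sqrt3\,e^{-t/2}\norm{\bu}_\HH.
\end{equation}

Fix $0<\alpha<\frac{s-d}2$. Set
$J\bu:=\big((1-\Delta)^{\frac\alpha2}u,(1-\Delta)^{\frac\alpha2-\frac s4}u_t\big)$,
let $\C^\alpha$ be the space with norm $\norm{J\bu}_{L^\infty}$ (the maximum
over both components), and put
\[
\norm{\bu}_{\X}:=\sup_{t\ge0}e^{t/8}\norm{S(t)\bu}_{\C^\alpha}.
\]
The pairs of distributions for which $t\mapsto e^{t/8}S(t)\bu$ belongs to
$C_b([0,\infty);\C^\alpha)$ form a Banach space under this norm, since their
orbits form a closed subspace of $C_b([0,\infty);\C^\alpha)$. The space $\X$ is
the closure in it of the trigonometric polynomials. It is separable, it contains
$\HH$, and
\begin{equation}\label{X}
\norm{u}_{L^\infty}\les\norm{\bu}_{\X}\les\norm{\bu}_\HH,\qquad
\norm{S(t)\bu}_{\X}\le e^{-t/8}\norm{\bu}_{\X}.
\end{equation}
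Indeed, the first inequality holds because $(1-\Delta)^{-\alpha/2}$ has an
integrable kernel. The second follows from \eqref{SH} and the Sobolev embedding
$\HH\subset\C^\alpha$, and the third from the definition of the norm. By
density, $S(t)$ is strongly continuous on $\X$.

Write $\xi=\partial_tW$, where $W$ is a cylindrical Wiener process on
$L^2(\T^d)$ with respect to a filtration $(\F_t)$ satisfying the usual
conditions. Random initial data are always $\F_0$-measurable, and so independent
of $W$. The stochastic convolution is defined, one Fourier mode at a time, by
\[
\Psi(t):=\sqrt2\int_0^tS(t-r)\iota\dd W(r).
\]
As in \cite{t20}, a solution of \eqref{eq} with datum $\bu_0$ is a solution of
\begin{equation}\label{mild}
\bu(t)=S(t)\bu_0+\Psi(t)-\int_0^tS(t-r)\iota\big(u(r)^3\big)\dd r.
\end{equation}

\subsection{Truncated system and notation}

For $N\in\{1,2,4,\dots\}$, let $\Pi_N$ be the projection on the frequencies
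$|n|\le N$, and let $\Pi_\infty:=\mathrm{id}$. Set $Q_1:=\Pi_1$ and
$Q_N:=\Pi_N-\Pi_{N/2}$ for $N\ge2$. We treat \eqref{mild} and its truncations
together, through the deterministic equation
\begin{equation}\label{det}
\bu(t)=\bpsi(t)-\int_0^tS(t-r)\iota\Pi_N\big(u(r)^3\big)\dd r,\qquad N\le\infty.
\end{equation}
We abbreviate $C([0,T];\X)$ to $C_T\X$. Implicit constants may depend on
$s,d,\alpha$, but never on $N$. Since $|(a+b)^3-a^3|\les|b|(a^2+b^2)$ pointwise,
\begin{equation}\label{cubic}
\norm{(a+b)^3-a^3}_{L^2}^2\les\norm{b}_{L^\infty}^2\big(V(a)+\norm{b}_{L^\infty}^4\big).
\end{equation}
This inequality drives both global existence and the change of probability.

\section{Stochastic objects}

Let $\gamma:=\frac{s-d}2-\alpha>0$.

\begin{Lemma}\label{gauss}
Let $\bY$ be a centred Gaussian vector in $Q_N\HH$ such that
$\E\dual{\bY}{\bphi}_\HH^2\le\sigma^2\norm{\bphi}_\HH^2$ for all
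$\bphi\in Q_N\HH$. Then, for every $1\le p<\infty$,
\[
\big(\E\norm{\bY}_{\X}^p\big)^{1/p}\les_p\sigma N^{-\gamma/2}.
\]
\end{Lemma}

\begin{proof}
We have $\norm{\bY}_{\X}=\norm{f}_{L^\infty(\R_+\times\T^d)}$, where
$f(t,x):=e^{t/8}(JS(t)\bY)(x)$. By Cauchy--Schwarz in frequency,
$\norm{J\bphi}_{L^\infty}\les N^{-\gamma}\norm{\bphi}_\HH$ for
$\bphi\in Q_N\HH$. On the same space, $\nabla_x$ and the generator of $S(t)$ have
norm $\les\lambda:=N^{1+s/2}$. By \eqref{SH}, each component of $f(t,x)$ and of
$\lambda^{-1}\nabla_{t,x}f(t,x)$ is therefore a linear functional of $\bY$ of
norm $\les e^{-3t/8}N^{-\gamma}$. It is thus a centred Gaussian variable with
standard deviation $\les\sigma e^{-3t/8}N^{-\gamma}$. Integrating in $(t,x)$,
\[
\E\big[\norm{f}_{L^p}^p+\lambda^{-p}\norm{\nabla_{t,x}f}_{L^p}^p\big]
\les_p\sigma^pN^{-\gamma p}.
\]
For $p>d+1$, Morrey's inequality on cubes of side $\lambda^{-1}$ gives
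\[
\norm{f}_{L^\infty}\les_p\lambda^{\frac{d+1}p}
\big(\norm{f}_{L^p}+\lambda^{-1}\norm{\nabla_{t,x}f}_{L^p}\big).
\]
For large $p$ we have $\lambda^{(d+1)/p}\le N^{\gamma/2}$, and the claim follows.
Smaller $p$ are covered by H\"older's inequality.
\end{proof}

\subsection{Stochastic convolution}

\begin{Proposition}\label{conv}
For every $T$, almost surely, $\Psi\in C_T\X$ and $\Pi_N\Psi\to\Psi$ in $C_T\X$.
\end{Proposition}

\begin{proof}
For $\tau>0$, write
\[
\Psi(t+\tau)-\Psi(t)=(S(\tau)-\mathrm{id})\Psi(t)
+\sqrt2\int_t^{t+\tau}S(t+\tau-r)\iota\dd W(r).
\]
By It\^o's isometry and \eqref{SH}, the vector
$Q_N\int_a^bS(b-r)\iota\dd W(r)$ satisfies the hypothesis of Lemma \ref{gauss}
with $\sigma^2\les\min(1,b-a)$. Also, $S(\tau)-\mathrm{id}$ has norm
$\les\min(1,N^{s/2}\tau)$ on $Q_N\HH$. So $Q_N(\Psi(t+\tau)-\Psi(t))$ satisfies
the hypothesis with $\sigma\les(N^{s/2}\tau)^\theta$, for any
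$0<\theta\le\frac12$. Taking $\theta=\gamma/(2s)$, we get
\[
\big(\E\norm{Q_N\Psi(t+\tau)-Q_N\Psi(t)}_{\X}^p\big)^{1/p}\les_p\tau^\theta N^{-\gamma/4}.
\]
Since $\Psi(0)=0$, Kolmogorov's criterion with $p>1/\theta$ yields
$\E\norm{Q_N\Psi}_{C_T\X}\les_TN^{-\gamma/4}$. This is summable over dyadic $N$.
\end{proof}

\subsection{Invariant measure}

Let $(e_n)_{n\in\Z^d}$ be the real trigonometric orthonormal basis of $L^2$, with
$-\Delta e_n=|n|^2e_n$, and let $g_n,g_n'$ be independent standard Gaussian
variables. The measure $\mu$ is the law of
\[
\bY:=\sum_{n\in\Z^d}\big((1+|n|^s)^{-1/2}g_n\,e_n,\ g_n'\,e_n\big).
\]
Lemma \ref{gauss} applies to $Q_N\bY$ with $\sigma=1$, so
$\sum_N\E\norm{Q_N\bY}_{\X}<\infty$. Hence, almost surely, $\bY\in\X$ and
$\Pi_N\bY\to\bY$ in $\X$. By \eqref{X}, $V$ is finite, nonnegative and continuous
on $\X$. Therefore $Z:=\int e^{-V}\mathrm d\mu$ lies in $(0,1]$, formula
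\eqref{gibbs} defines a Borel probability measure on $\X$, and
\begin{equation}\label{expmoment}
\int e^{V}\dd\rho=Z^{-1}<\infty.
\end{equation}

\section{Local and global well posedness}

\begin{Proposition}\label{wp}
For every $T>0$, $N\le\infty$ and $\bpsi\in C_T\X$, equation \eqref{det} has a
unique solution $\Gamma_N\bpsi\in C_T\X$, and
$\Gamma_N\bpsi-\bpsi\in C([0,T];\HH)$. The map $\Gamma:=\Gamma_\infty$ is
continuous on $C_T\X$. If $\bpsi_N\to\bpsi$ in $C_T\X$ as $N\to\infty$, then
$\Gamma_N\bpsi_N\to\Gamma\bpsi$ in $C_T\X$.
\end{Proposition}

\begin{proof}
By \eqref{X}, the map $\bu\mapsto\iota\Pi_N(u^3)$ is Lipschitz from bounded
subsets of $\X$ into $\HH\subset\X$, uniformly in $N$. The contraction principle
gives a unique maximal solution, which exists on $[0,T]$ unless its $\X$ norm
blows up.

Let $\norm{\bpsi}_{C_T\X}\le R$. The remainder $\bv=(v,v_t):=\bu-\bpsi$ is
continuous in $\HH$, satisfies $\Pi_N\bv=\bv$ and $\bv(0)=0$, and solves
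$v_{tt}+v_t+Av=-\Pi_N(u^3)$. Summing the energy identities of its Fourier modes,
\[
\tfrac12\norm{\bv(t)}_\HH^2=-\int_0^t\dual{v_t}{v_t+u^3}_{L^2}\dd r.
\]
Since $v\in C^1_tL^2\cap C_tL^\infty$, we also have
$\partial_tV(v)=\dual{v_t}{v^3}_{L^2}$. By \eqref{cubic}, the energy
$E:=1+\frac12\norm{\bv}_\HH^2+V(v)$ therefore satisfies
\[
\partial_tE=-\norm{v_t}_{L^2}^2-\dual{v_t}{(v+\psi)^3-v^3}_{L^2}
\le\tfrac14\norm{(v+\psi)^3-v^3}_{L^2}^2\les_RE.
\]
By Gronwall's lemma and \eqref{X}, the solution exists on $[0,T]$, and
$\norm{\Gamma_N\bpsi}_{C_T\X}\les_{R,T}1$.

Now let $\bu=\Gamma\bpsi$ and $\bu'=\Gamma_N\bpsi'$, where $\bpsi$ and $\bpsi'$
have norm at most $R$. Subtracting the two equations and using the bound just
proved,
\begin{align*}
\norm{\bu'(t)-\bu(t)}_{\X}\les_{R,T}{}&\norm{\bpsi'-\bpsi}_{C_T\X}
+\int_0^T\norm{(\mathrm{id}-\Pi_N)(u^3)}_{L^2}\dd r\\
&+\int_0^t\norm{\bu'(r)-\bu(r)}_{\X}\dd r.
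\end{align*}
The middle term vanishes for $N=\infty$, and tends to $0$ as $N\to\infty$ by
dominated convergence. Gronwall's lemma gives both continuity statements.
\end{proof}

The unique solution of \eqref{mild} is thus
\[
\Phi_t(\bu_0):=\Gamma\big(S(\cdot)\bu_0+\Psi\big)(t),\qquad t\ge0.
\]
It is adapted and almost surely continuous in $(t,\bu_0)$. Its law does not
depend on the choice of the cylindrical Wiener process, because the law of
$\Psi=\lim_N\Pi_N\Psi$ does not.

\section{Invariance}

We first record the Markov property. Let $\Psi^r$ be the stochastic convolution
of $W(r+\cdot)-W(r)$. It has the law of $\Psi$, it is independent of $\F_r$, and
$\Psi(r+t)=S(t)\Psi(r)+\Psi^r(t)$. By \eqref{mild} and uniqueness,
$\Phi_{r+t}(\bu_0)=\Gamma(S(\cdot)\Phi_r(\bu_0)+\Psi^r)(t)$. Hence, for bounded
Borel $F$ and a possibly random datum $\bu_0$,
\begin{equation}\label{markov}
\E\big[F(\Phi_t(\bu_0))\,\big|\,\F_r\big]=P_{t-r}F(\Phi_r(\bu_0)),\qquad0\le r\le t.
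\end{equation}

\begin{Proposition}\label{inv}
The measure $\rho$ is invariant for $P_t$.
\end{Proposition}

\begin{proof}
Let $\bY$ be an initial datum with law $\mu$, and for $N<\infty$ set
$\bu_N:=\Gamma_N(S(\cdot)\Pi_N\bY+\Pi_N\Psi)$. Then $\bu_N=(q,p)$ takes values in
the finite dimensional space $\Pi_N\HH$. In the coordinates given by $(e_n)$, it
solves the Langevin equation
\[
\mathrm dq=p\dd t,\qquad
\mathrm dp=-(\nabla U(q)+p)\dd t+\sqrt2\dd(\Pi_NW),
\]
with $U(q)=\frac12\dual{Aq}{q}_{L^2}+V(q)$ and datum $\Pi_N\bY$. By Proposition
\ref{wp}, this equation does not explode from any datum. Its generator is
\[
L=(p\cdot\nabla_q-\nabla U\cdot\nabla_p)+(\Delta_p-p\cdot\nabla_p).
\]
Integrating by parts in each bracket separately gives
$\int Lf\,e^{-U(q)-|p|^2/2}\dd q\dd p=0$ for all $f\in C_c^\infty$. For a
non-exploding SDE with smooth coefficients, a finite measure that annihilates
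$L(C_c^\infty)$ is invariant (Echeverr\'ia's theorem
\cite[Theorem 4.9.17]{ek86}). The measure $e^{-U(q)-|p|^2/2}\dd q\dd p$ is a
multiple of $e^{-V}$ times the law of $\Pi_N\bY$. So, for bounded continuous $F$,
\[
\E\big[e^{-V(\Pi_NY)}F(\bu_N(t))\big]=\E\big[e^{-V(\Pi_NY)}F(\Pi_N\bY)\big].
\]
By Section 2 and Proposition \ref{wp}, $\Pi_N\bY\to\bY$ and
$\bu_N(t)\to\Phi_t(\bY)$ in $\X$ almost surely. Dominated convergence gives
$\int P_tF\dd\rho=\int F\dd\rho$. Since bounded continuous functions determine
Borel measures on $\X$, this extends to bounded Borel $F$.
\end{proof}

\section{Ergodicity}

From now on, $\bw_0$ is an initial datum with law $\rho$, and
$\bw(t):=\Phi_t(\bw_0)$. By Proposition \ref{inv}, $\bw(t)$ has law $\rho$ for
every $t$.

\subsection{Change of probability on the half-line}

We use two classical theorems. \emph{Novikov's criterion}
\cite[Proposition VIII.1.15]{ry99} states that if $m$ is a continuous local
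martingale with $m_0=0$ and $\E\exp(\frac12\langle m\rangle_\infty)<\infty$, then
$\exp(m-\frac12\langle m\rangle)$ is a uniformly integrable martingale. For an
adapted continuous $L^2$-valued process $h$, let
\[
\mathcal E_t(h):=\exp\Big(-\int_0^t\dual{h}{\mathrm dW}_{L^2}
-\frac12\int_0^t\norm{h}_{L^2}^2\dd r\Big).
\]
\emph{Girsanov's theorem} \cite[Theorem 10.14]{dpz14} states that if
$\E\,\mathcal E_T(h)=1$, then $W+\int_0^\cdot h\dd r$ is a cylindrical Wiener
process on $[0,T]$ under $\mathcal E_T(h)\,\PP$.

\begin{Proposition}\label{rep}
Let $\bu_0\in\X$ and $\bz(t):=S(t)(\bu_0-\bw_0)$. There is an
$\F_\infty$-measurable random variable $M>0$ with $\E[M|\F_0]=1$ such that, for
every $t\ge0$ and every bounded Borel $F$,
\[
P_tF(\bu_0)=\E\big[M\,F(\bw(t)+\bz(t))\big].
\]
\end{Proposition}

\begin{proof}
Let $h:=((w+z)^3-w^3)/\sqrt2$, an adapted continuous $L^2$-valued process. Fix
$R>0$, and let $B:=\{\norm{\bw_0}_{\X}\le R\}\in\F_0$. On $B$, \eqref{X} gives
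$\norm{z(t)}_{L^\infty}\les e^{-t/8}(\norm{\bu_0}_{\X}+R)$. By \eqref{cubic},
there is an integer $K=K(R,\bu_0)\ge1$ such that
\[
\one_B\norm{h(t)}_{L^2}^2\le Ke^{-t/4}\big(1+V(w(t))\big)\qquad\text{for all }t\ge0.
\]
The measure $Ke^{-t/4}\dd t$ has total mass $4K$ on $[0,\infty)$. Choose
$0=t_0<t_1<\dots<t_{4K}=\infty$ so that it restricts to a probability measure on
each $I_j:=[t_{j-1},t_j)$. By Jensen's inequality, stationarity and
\eqref{expmoment},
\begin{equation}\label{novikov}
\E\exp\Big(\int_{I_j}\one_B\norm{h}_{L^2}^2\dd t\Big)
\le\int_{I_j}\E\big[e^{1+V(w(t))}\big]\,Ke^{-t/4}\dd t=\frac eZ.
\end{equation}
As $R$ is arbitrary, $\int_0^\infty\norm{h}_{L^2}^2\dd t<\infty$ almost surely. So
$\mathcal E_t(h)$ converges almost surely to a limit
$M:=\mathcal E_\infty(h)>0$.

By \eqref{novikov}, Novikov's criterion applies to
$-\int_0^\cdot\one_B\one_{I_j}\dual{h}{\mathrm dW}_{L^2}$. It gives
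\[
\E\big[\mathcal E_{t_j}(\one_Bh)\,\big|\,\F_{t_{j-1}}\big]
=\mathcal E_{t_{j-1}}(\one_Bh),\qquad j=1,\dots,4K.
\]
Chaining these finitely many identities, we obtain
$\E[\mathcal E_\infty(\one_Bh)|\F_0]=1$. Since $\mathcal E_\infty(\one_Bh)=M$ on
$B$, and $R$ is arbitrary, $\E[M|\F_0]=1$. The positive supermartingale
$\mathcal E_t(h)$ thus has constant expectation on $[0,\infty]$, so
$\mathcal E_t(h)=\E[M|\F_t]$.

By Girsanov's theorem, $\widetilde W:=W+\int_0^\cdot h\dd r$ is a cylindrical
Wiener process under $M\,\PP$. Its stochastic convolution is
\[
\widetilde\Psi(t)=\Psi(t)+\sqrt2\int_0^tS(t-r)\iota h(r)\dd r.
\]
Let $\bu:=\bw+\bz$, so that $u^3=w^3+\sqrt2\,h$. Adding $\bz(t)$ to equation
\eqref{mild} for $\bw$, we find
\[
\bu(t)=S(t)\bu_0+\widetilde\Psi(t)-\int_0^tS(t-r)\iota\big(u(r)^3\big)\dd r.
\]
Hence $\bu=\Gamma(S(\cdot)\bu_0+\widetilde\Psi)$, and the law of $\bu(t)$ under
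$M\,\PP$ is the law of $\Phi_t(\bu_0)$ under $\PP$.
\end{proof}

\subsection{Convergence to equilibrium}

The next lemma uses only stationarity and the Markov property. In particular, it
does not assume that $\rho$ is ergodic.

\begin{Lemma}\label{forget}
Let $M$ be integrable and $\F_\infty$-measurable, with $\E[M|\F_0]=1$. Then, for
every bounded Borel $F$,
\[
\lim_{t\to\infty}\E\big[M\,F(\bw(t))\big]=\int F\dd\rho.
\]
\end{Lemma}

\begin{proof}
Let $a(t):=\int(P_tF)^2\dd\rho$, and for $r\le t$ let
\[
D_{r,t}:=\E[F(\bw(t))|\F_r]-\E[F(\bw(t))|\F_0].
\]
By orthogonality, \eqref{markov} and stationarity, $\E D_{r,t}^2=a(t-r)-a(t)$.
This shows that $a$ is nonincreasing, so it has a finite limit at infinity.
Therefore, for fixed $r$, $D_{r,t}\to0$ in $L^2$ as $t\to\infty$.

Let $M_r:=\E[M|\F_r]$. Since $M_r-1$ is $\F_r$-measurable and $\E[M_r-1|\F_0]=0$,
\[
\E\big[(M_r-1)F(\bw(t))\big]=\E\big[(M_r-1)D_{r,t}\big].
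\]
As $|D_{r,t}|\le2\norm{F}_{L^\infty}$, this tends to $0$ as $t\to\infty$ by
dominated convergence. Since $\E F(\bw(t))=\int F\dd\rho$, we deduce that
\[
\limsup_{t\to\infty}\Big|\E\big[M\,F(\bw(t))\big]-\int F\dd\rho\Big|
\le\norm{F}_{L^\infty}\E|M-M_r|.
\]
The right-hand side tends to $0$ as $r\to\infty$, by martingale convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $\X$, $\rho$ and the flow were proved in Sections 1--3, and
(i) is Proposition \ref{inv}.

Let $\bu_0\in\X$, take $M$ and $\bz$ from Proposition \ref{rep}, and let $F$ be
bounded and Lipschitz. By \eqref{X}, $\bz(t)\to0$ in $\X$ almost surely, so by
dominated convergence
\[
P_tF(\bu_0)-\E\big[M\,F(\bw(t))\big]
=\E\big[M\big(F(\bw(t)+\bz(t))-F(\bw(t))\big)\big]\longrightarrow0.
\]
Lemma \ref{forget} now gives $P_tF(\bu_0)\to\int F\dd\rho$. By the portmanteau
theorem, the same holds for every bounded continuous $F$. This is (ii).

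Finally, let $\nu$ be an invariant probability measure on $\X$. For bounded
continuous $F$, (ii) and dominated convergence give
\[
\int F\dd\nu=\int P_tF\dd\nu\longrightarrow\int F\dd\rho.
\]
Hence $\nu=\rho$, which is (iii).
\end{proof}

\begin{Remark}
The argument gives no rate of convergence. It also uses that the nonlinearity is
cubic: in \eqref{cubic}, the square of the derivative of $u^3$ is controlled by
the potential $V$ that appears in \eqref{expmoment}. This fails for higher
powers.
\end{Remark}

\end{document}
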